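\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fn{\mathfrak n}
\def\fb{\mathfrak b}\def\fs{\mathfrak s}\def\fr{\mathfrak r}
\def\fc{\mathfrak c}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\fa{\mathfrak a}\def\fm{\mathfrak m}\def\fv{\mathfrak v}
\def\cW{\mathcal W}\def\cD{\mathcal D}\def\cV{\mathcal V}\def\cO{\mathcal O}
\def\sM{\mathsf M}\def\sL{\mathsf L}\def\sS{\mathsf S}\def\sZ{\mathsf Z}
\def\ad{\operatorname{ad}}\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}\def\str{\operatorname{str}}
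\def\ch{\operatorname{ch}}\def\Char{\operatorname{char}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\title[Higher-spin BMS algebras]{Monodromy, characters, and composition factors
for the higher-spin BMS algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the character of every irreducible highest weight module over the
higher-spin BMS algebra, or Galilean $W$-algebra, of an arbitrary simple Lie
algebra, for all central charges with $c_M\ne0$. A highest weight determines a
monodromy in the adjoint group. We construct an exact functor which sends the
irreducible modules to irreducible highest weight modules over the centralizer
of this monodromy. The characters, and the composition multiplicities of all
Verma modules, are then expressed through Kazhdan--Lusztig polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

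The asymptotic symmetries of gravity in three-dimensional flat space form the
BMS algebra, which extends the Virasoro algebra by a commuting field of spin
two. In the presence of higher-spin fields it grows into a nonlinear algebra.
The spin-three extension was found in \cite{ABFGR,GMPT}, and further examples
were computed in \cite{RR} by contracting the tensor square of a $W$-algebra.
There is one such algebra for each simple Lie algebra $\fg$. It is called a
higher-spin BMS algebra or a Galilean $W$-algebra. The basic problem of its
highest weight theory is to find the irreducible characters. For ordinary
principal $W$-algebras this was done by Arakawa \cite{Ar}. His answer does not
pass to the contraction, because irreducible modules may become reducible in
the limit.

For $\fg=\mathfrak{sl}_2$ one obtains the algebra $W(2,2)$ of Zhang and Dong
\cite{ZD}. Radobolja \cite{R1} found that its Verma modules can contain
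subsingular vectors, and these were studied further in \cite{AR,JZ}. Jiang,
Liu, Pei and Zhao \cite{JLPZ} determined the singular vectors, subsingular
vectors, characters and composition series for $W(2,2)$ and for its $N=1$
extension. For $\fg=\mathfrak{sl}_3$, Radobolja \cite{R2} proved a reducibility
criterion for Verma modules and the simplicity of the vacuum module, and
computed the subsingular vectors of level one. He expected that integrality
conditions on the weight detect subsingular vectors in general. To our
knowledge, the irreducible characters have not been determined for any $\fg$
of rank greater than one.

We solve this problem for every $\fg$ and every highest weight. Let $\fg$ have
rank $\ell$, Cartan subalgebra $\fh$ and principal nilpotent element $f$. The
algebra $\cW=\mathrm{BMS}_k(\fg)$ is freely generated by fields
$L^1,\dots,L^\ell$ and commuting fields $M^1,\dots,M^\ell$. The parameter
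$k\in\C$ is arbitrary and determines $c_L$. The second central charge $c_M$ is
nonzero, and is fixed by rescaling. By Proposition \ref{verma}, every highest
weight is given by a pair $(\mu,\lambda)$, where $\mu\in\fh$ and $\lambda$ is a
linear form on the centralizer $\fg^X$ of $X=f+\mu$. Let $V(\mu,\lambda)$ be
the Verma module and $L(\mu,\lambda)$ its irreducible quotient. Their lowest
conformal weight $h$ is given in \eqref{h}. Put
\begin{equation}\label{s}
\fs=\bigoplus_{n\in\Z}\fs_n,\qquad \fs_n=\{s\in\fg\mid [X,s]=-ns\}.
\end{equation}
This is the centralizer of the monodromy $\exp(2\pi iX)$, and we call it the
\emph{monodromy algebra}. The subalgebra $\fs_0=\fg^X$ is abelian. So we can
form $M_\fs(\lambda)=U(\fs)\otimes_{U(\fs_{\ge0})}\C_\lambda$ and its
irreducible quotient $L_\fs(\lambda)$, both graded by level.

\medskip
\noindent{\bf Main Theorem 1.} (Theorem \ref{main1} below) {\it For all $k$,
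$\mu$ and $\lambda$,
\[
\Char L(\mu,\lambda)=q^h\,\dim_qL_\fs(\lambda)
\prod_{n\ge1}(1-q^n)^{2\dim\fs_n-2\ell}.
\]
Moreover, $V(\mu,\lambda)$ has a quotient whose lattice of submodules is
isomorphic to that of $M_\fs(\lambda)$.}
\medskip

If $\mu$ is regular, then $\fs$ is reductive, and its roots are the $\alpha$
with $\alpha(\mu)\in\Z$. For singular $\mu$ a second step is needed. Write
$\fs_0=\ft\oplus\fu_0$, where $\ft$ consists of the semisimple elements and
$\fu_0$ of the nilpotent ones. Let $H\in\ft$ be the semisimple part of $X$.
Let $\lambda_u\in\fs^*$ agree with $\lambda$ on $\fu_0$ and vanish on $\ft$ and
on all $\fs_n$ with $n\neq0$. Let $\fc\subset\fs$ be the stabilizer of
$\lambda_u$, let $\fv$ be its unipotent radical, and put
\[
\fr=\fc/\fv,\qquad \lambda^\circ=\lambda|_\ft+\rho_{\fs/\fc},\qquad
\Lambda=\lambda^\circ+\rho_\fr .
\]
Here $\rho_Y$ denotes half the trace on $Y_{>0}$. The Lie algebra $\fr$ is
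reductive with Cartan subalgebra $\ft$, and its positive roots are those of
$\fr_{>0}$. Let $W_\Lambda$ be the integral Weyl group of $\Lambda$, let
$\Lambda^-$ be the antidominant weight in $W_\Lambda\Lambda$, and let
$w\in W_\Lambda$ be the shortest element with $w\Lambda^-=\Lambda$. For regular
$\mu$ we simply have $\fr=\fc=\fs$ and $\lambda^\circ=\lambda$.

\medskip
\noindent{\bf Main Theorem 2.} (Theorem \ref{main2} below) {\it Let $P_{x,w}$
be the Kazhdan--Lusztig polynomials of $W_\Lambda$, and put
$e_n=2\ell-2\dim\fs_n+\dim(\fs/\fc)_n+\dim\fr_n$. Then
\begin{equation}\label{KL}
\Char L(\mu,\lambda)=\frac{q^h}{\prod_{n\ge1}(1-q^n)^{e_n}}
\sum_{x\le w}(-1)^{l(w)-l(x)}P_{x,w}(1)\,q^{(x\Lambda^--\Lambda)(H)} .
\end{equation}}

\noindent{\bf Main Theorem 3.} (Theorem \ref{main3} below) {\it Every
irreducible subquotient of $V(\mu,\lambda)$ is of the form $L(\mu,\lambda')$
with $\lambda'_u=\lambda_u$. For such $\lambda'$,
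\begin{equation}\label{mult}
[V(\mu,\lambda):L(\mu,\lambda')]=\sum_{\gamma\in\ft^*}
\dim S(\fs_{<0}\oplus\fv_{<0})_\gamma\;
[M_\fr(\lambda^\circ+\gamma):L_\fr(\lambda'^\circ)].
\end{equation}}

It follows that $\cW$ is simple for every $k$, and that $V(\mu,\lambda)$ is
reducible exactly when $\alpha(\mu)$ is a nonzero integer for some root
$\alpha$ (Corollary \ref{simple}). This extends the results of \cite{ZD,R2} to
all types. The theorems also explain the case of $W(2,2)$. There a reducible
Verma module has $\fs=\mathfrak{sl}_2$, and it is atypical in the sense of
\cite{JLPZ} exactly when $L_\fs(\lambda)$ is finite-dimensional. In higher
rank, every Kazhdan--Lusztig polynomial of the Weyl group of $\fg$ occurs.
Supersymmetric extensions are not treated here.

In contrast with \cite{JLPZ,R1,R2}, we compute no singular vectors. We regard
the modes of the $M^i$ as coordinates and those of the $L^i$ as vector fields,
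and we split off the directions along an orbit. This adapts Mackey's little
group method and Kashiwara's lemma to an algebra with nonlinear relations.
Normal ordering then produces a central extension of the little algebra. The
characters depend on this extension, and the commutation relations of $\cW$
are not known explicitly in general. The key step is to compute the extension
without them, by a trace formula which is preserved by Drinfeld--Sokolov
reduction (Lemma \ref{anomaly} and Theorem \ref{action}).

Several earlier ideas enter. The role of monodromy in the classification of
symplectic leaves of classical $W$-algebras goes back to \cite{OK}. These
leaves were proposed in \cite{CGOR} as a source of unitary induced
representations of flat $W_N$-algebras, which are not highest weight modules.
Our trace is the Tate cocycle, which also governs chiral extensions of Lie
algebroids \cite{BD}. For finite-dimensional Takiff algebras, reductions to
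Levi subalgebras and character formulas were obtained in \cite{CT,CHZ}. The
passage from $\fs$ to $\fr$ follows the classical induction of Dixmier and
Duflo \cite{Di,Du}.

Section 2 constructs $\cW$ and its Verma modules. Section 3 develops the
reduction functor and the trace formula. In Section 4 we identify the little
algebra with $\fs$ and prove Main Theorem 1. Section 5 contains the proofs of
Main Theorems 2 and 3, together with examples.

We work over $\C$, and brackets are supercommutators. An operator of degree $n$
on a graded space $N=\bigoplus_{j\ge0}N_j$ maps $N_j$ to $N_{j-n}$. We write
$\dim_qN=\sum_j\dim N_j\,q^j$. If $N$ is a $\cW$-module and $N_0$ has conformal
weight $h$, then $\Char N=q^h\dim_qN$. Formal $\ft$-characters are denoted by
$\ch$, and symmetric algebras by $S(\cdot)$.

\section{Preliminaries}

In this section we define the algebras, set up a calculus for their modes, and
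parametrize their highest weights.

\subsection{The higher-spin BMS algebras}

Let $\fg=\fn_-\oplus\fh\oplus\fn$ be simple, with $\fb=\fh\oplus\fn$ and
$\fb_-=\fh\oplus\fn_-$. Normalize the invariant form by
$\tr(\ad a\ad b)=2h^\vee(a,b)$. Let $\rho$ and $\rho^\vee$ be the half sums of
the positive roots and coroots, let $\fg_j$ be the $j$-eigenspace of
$\ad\rho^\vee$, and let $f\in\fg_{-1}$ be principal nilpotent. We use two
results of Kostant \cite{K1,K2}.
\begin{itemize}
\item[(K1)] The map $\ad f$ is injective on $\fb$ and sends $\fb_-$ onto
$\fn_-$. Its kernel has a basis $f_i\in\fg_{-m_i}$, where $m_1,\dots,m_\ell$
are the exponents of $\fg$.
\item[(K2)] Every element of $f+\fb$ has an abelian centralizer of dimension
$\ell$, and is conjugate under $\exp(\ad\fn)$ to an element of $f+\fh$.
\end{itemize}

Let $\tilde\fg=\fg\otimes\C[\epsilon]/(\epsilon^2)$, and define $\tilde\fn$ and
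$\tilde\fb_-$ in the same way. Write $\bar a=a\epsilon$ for $a\in\fg$. For
$u\in\tilde\fg$ write $u=u_++u_-$ with $u_+\in\tilde\fn$ and
$u_-\in\tilde\fb_-$. Fix $k\in\C$ and put $k'=k+2h^\vee$. Define an invariant
form $\kappa$ on $\tilde\fg$ and a character $\chi$ of $\tilde\fn$ by
\[
\kappa(a,b)=k(a,b),\quad \kappa(a,\bar b)=(a,b),\quad\kappa(\bar a,\bar b)=0;
\qquad \chi(a)=0,\quad\chi(\bar a)=(f,a).
\]
Let $\{e_\gamma\}$ be the basis of $\tilde\fn$ formed by root vectors
$e_\alpha$ and by $e_{\bar\alpha}=\bar e_\alpha$, with structure constants
$c_{\beta\gamma}^\eta$. Let $C$ be the tensor product of the universal affine
vertex algebra $V^\kappa(\tilde\fg)$ with dual pairs of odd ghosts
$\psi_\gamma,\psi^\gamma$, of cohomological degrees $-1$ and $1$. Define
$\psi_u$ for $u\in\tilde\fn$ by linearity. The Drinfeld--Sokolov differential
is $d=Q_{(0)}$, where
\[
Q=\sum_\gamma(e_\gamma-\chi(e_\gamma))\psi^\gamma
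-\frac12\sum_{\beta,\gamma,\eta}c_{\beta\gamma}^\eta\,
\no{\psi^\beta\psi^\gamma\psi_\eta}.
\]

\begin{defi}
The \emph{higher-spin BMS algebra} is $\cW=\mathrm{BMS}_k(\fg)=H^0(C,d)$.
\end{defi}

If $u$ has principal degree $j$, then $u$ and $\psi_u$ have conformal weight
$1-j$, and the dual ghost has weight $j$. The conformal vector is the class of
\begin{equation}\label{omega}
\omega=\sum_i\no{a^i\bar a_i}-\frac{k'}2\sum_i\bar a^i\bar a_i
+\partial\rho^\vee+\omega_{\rm gh},
\end{equation}
where $\{a_i\},\{a^i\}$ are dual bases of $\fg$ and $\omega_{\rm gh}$ is the
conformal vector of the ghosts. Its central charge is
$c_L=2\ell+48\rho(\rho^\vee)-12k'(\rho^\vee,\rho^\vee)$.

We assign \emph{order} $0$ to $\bar a,\psi_{\bar\alpha},\psi^\alpha$ and order
$1$ to $a,\psi_\alpha,\psi^{\bar\alpha}$. Let $C_{\le r}$ be spanned by the
normally ordered monomials in these fields and their derivatives of total
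order at most $r$. Nonnegative products map $C_{\le r}\times C_{\le r'}$ to
$C_{\le r+r'-1}$, so $\gr C$ is a Poisson vertex superalgebra. Since
$Q\in C_{\le1}$, the differential preserves the filtration. Put
$\hat u=u+\sum_\gamma\no{\psi_{[u,e_\gamma]_+}\psi^\gamma}$. This field has the
same order as $u$.

\begin{pro}\label{generators}
We have $H^j(C,d)=0$ for $j\ne0$. The algebra $\cW$ is realized as a vertex
subalgebra of $\ker d\subset C$. It is freely generated by fields $M^i$ of
order $0$ and $L^i$ of order $1$, both of weight $m_i+1$, with the following
properties.
\begin{enumerate}
\item $M^i$ is the sum of $\widehat{\bar f_i}$ and a differential polynomial,
without constant term, in the $\widehat{\bar a}$ with $a\in\fg_j$ and
$-m_i<j\le0$.
\item The image of $L^i$ in $\gr C$ is $\vartheta M^i$, where $\vartheta$ is
the derivation which commutes with $\partial$ and sends $\widehat{\bar a}$ to
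$\hat a$.
\item $\gr\cW$ is the polynomial algebra on the $\partial^rM^i$ and
$\partial^rL^i$.
\end{enumerate}
\end{pro}

\begin{proof}
We follow the standard argument of \cite{dBT,KW}, which was applied to some
nonreductive Lie algebras in \cite{CMS}. Wick's theorem gives
$d\psi_\gamma=\hat e_\gamma-\chi(e_\gamma)$ and
$d\psi^\eta=-\frac12\sum c^\eta_{\beta\gamma}\psi^\beta\psi^\gamma$. For
$u\in\tilde\fb_-$ it gives
\begin{equation}\label{du}
d\hat u=\sum_\gamma\Big(\no{\psi^\gamma\widehat{[e_\gamma,u]_-}}
+\chi([e_\gamma,u]_+)\psi^\gamma+\kappa'(e_\gamma,u)\partial\psi^\gamma\Big).
\end{equation}
Here $\kappa'-\kappa$ is a trace form, which vanishes if an argument lies in
$\fg\epsilon$. This computation uses only the invariance of $\kappa$. As in
the cited papers, the complex $C$ is the tensor product of two subcomplexes.
The first is generated by the $\psi_\gamma$ and $\hat e_\gamma$, and has
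cohomology $\C$. The second is the vertex subalgebra $C_-$ freely generated by
the $\psi^\gamma$ and the $\hat u$ with $u\in\tilde\fb_-$. These generators
have positive weight, so the filtrations below are finite in each weight.

Filter $\gr C_-$ by polynomial degree. By \eqref{du}, the leading part of $d$
is induced by two copies, one in each order, of the map
\[
\C[\partial]\otimes\fb_-\longrightarrow\C[\partial]\otimes\fn_-,\qquad
a\longmapsto[a,f]+\partial a_{\fn_-}.
\]
By (K1) this map is onto, and its kernel has a homogeneous
$\C[\partial]$-basis congruent to $\{f_i\}$ modulo $\partial$. The cohomology
of the leading part is the symmetric algebra on two copies of this kernel. It
lies in degree zero, so the spectral sequence degenerates. In particular the
basis vectors of order zero lift to cocycles $M^i$, and (1) follows by
comparing weights.

Set $\vartheta\psi^\alpha=\psi^{\bar\alpha}$. Then \eqref{du} gives
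$d\vartheta\widehat{\bar a}=\vartheta d\widehat{\bar a}$ in $\gr C_-$. Hence
the $\vartheta M^i$ are cocycles, and they lift the basis vectors of order
one. So $H(\gr C_-)$ is the polynomial algebra on the $\partial^rM^i$ and
$\partial^r\vartheta M^i$. The spectral sequence of the order filtration
therefore degenerates too, and $\vartheta M^i$ lifts to a cocycle $L^i$. As
$C_-$ has no negative cohomological degrees, $H^0(C_-)$ is a subalgebra of $C$.
\end{proof}

\begin{rem}
Replace $\epsilon^2=0$ by $\epsilon^2=t^2$, and put
$\kappa(\bar a,\bar b)=kt^2(a,b)$. For $t\ne0$ the reduction is the tensor
product of the principal $W$-algebras of $\fg$ at the levels
$\frac k2\pm\frac1{2t}$. By the vanishing statement above, this family is flat
near $t=0$. Thus $\cW$ is the Galilean contraction of the principal
$W$-algebra of $\fg$.
\end{rem}

\subsection{First-order systems}

Let $\sM$ and $\sL$ be $\Z$-graded superspaces with finite-dimensional
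components and homogeneous bases $\{x_a\}$ and $\{\xi_i\}$. Let $\cO_n$ be the
space of all formal series of degree $n$ in the supercommuting variables
$x_a$, and put $\cO=\bigoplus_n\cO_n$. Write $g(0)$ for the constant term of
$g\in\cO$, and $\fm^r$ for the ideal of series whose monomials have length at
least $r$. Infinite sums are taken coefficientwise. A monomial has only
finitely many factorizations. Hence
\begin{equation}\label{conv}
\begin{gathered}
\text{a sum $\textstyle\sum_i g_ih_i$ of fixed degree converges}\\
\text{if $\deg h_i$ takes each value only finitely often.}
\end{gathered}
\end{equation}
Let $\cD=\bigoplus_n\cD_n$, where $\cD_n$ consists of the formal expressions
\begin{equation}\label{D}
D=\sum_i\no{g_i\xi_i}+g,\qquad g_i\in\cO_{n-\deg\xi_i},\quad g\in\cO_n.
\end{equation}
Here $\no{g\xi}$ means $g\xi$ if $\deg\xi>0$, and $(-1)^{|g||\xi|}\xi g$ if
$\deg\xi\le0$. The \emph{symbol} of $D$ is
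$\sigma(D)=\sum_ig_i(0)\xi_i\in\sL_n$.

\begin{defi}
A \emph{first-order system} is given by brackets $[\xi_i,x_a]\in\cO$ and
$[\xi_i,\xi_j]\in\cD$ which respect degree and parity. The first of these make
$\xi_i$ a continuous derivation of $\cO$, and we put $D(h)=\sum_ig_i\xi_i(h)$.
We require that the derivation attached to $[\xi_i,\xi_j]$ be the commutator of
the derivations $\xi_i$ and $\xi_j$.

A \emph{module} is a graded space $N=\bigoplus_{j\ge0}N_j$ with operators
$x_a,\xi_i$ of the given degrees. We require that the $x_a$ supercommute, that
$\sM_0$ act locally nilpotently, and that the bracket relations hold.
\end{defi}

A vector of a module is killed by all but finitely many monomials of a given
degree. So $\cO$ and $\cD$ act by finite sums on each vector, the action is
continuous, and $[D,h]=D(h)$.

We call $D$ \emph{isotropic} if $D(\cO)\subset\fm$. This depends only on
$\sigma(D)$. An isotropic $D$ induces an operator $A_D$ on $\fm/\fm^2=\sM$.

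\begin{lem}\label{calculus}
\begin{enumerate}
\item Let $D_i\in\cD$ be homogeneous, with each degree occurring finitely
often, and let $g_i\in\cO_{n-\deg D_i}$. Then $\sum_i\no{g_iD_i}$ is given on
all modules by one element of $\cD_n$. Its derivation is $\sum_ig_iD_i$ and its
symbol is $\sum_ig_i(0)\sigma(D_i)$.
\item For $D,D'\in\cD$, the commutator $[D',D]$ is given on all modules by one
element of $\cD$, whose derivation is the commutator of the derivations. If
$D$ and $D'$ are isotropic, its symbol depends only on $\sigma(D)$ and
$\sigma(D')$.
\item Let $v\in N_0$ satisfy $\sM_0v=0$. Then the elements of $\fm$ of
nonnegative degree kill $v$, and $Dv=\sigma(D)v+g(0)v$ for $D\in\cD_0$ as in
\eqref{D}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $D_i=\sum_j\no{h_{ij}\xi_j}+h_i$. To bring the sum to the form
\eqref{D}, we move $g_i$ past $\xi_j$ whenever exactly one of $\deg D_i$ and
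$\deg\xi_j$ is positive. This produces the terms $\pm\xi_j(g_i)h_{ij}$. On this
set of pairs $(i,j)$, the number $\deg h_{ij}=\deg D_i-\deg\xi_j$ takes each
value finitely often. So these terms have a convergent sum by \eqref{conv}.
The sums $\sum_ig_ih_{ij}$ and $\sum_ig_ih_i$ also converge by \eqref{conv}.

(2) By the Leibniz rule, $[D',D]$ equals
\[
\sum_i\no{D'(g_i)\xi_i}+\sum_i\pm\no{g_i[D',\xi_i]}
\]
modulo $\cO$. Apply (1), first with $D'=\xi_j$ and then with general $D'$. If
$\sigma(D)=0$ and $D'$ is isotropic, all $g_i$ and $D'(g_i)$ lie in $\fm$. The
symbol is then zero, and the last assertion follows.

(3) A nonconstant monomial of nonnegative degree contains a variable of
nonnegative degree, which kills $v$. The second statement follows from this
and from the ordering in \eqref{D}.
\end{proof}

\begin{exa}\label{vertex}
Let $A$ be $C$ or $\cW$. For a field $B$ of weight $\Delta$, let
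$B(n)=B_{(n+\Delta-1)}$ be its mode of degree $n$. Let $\sM$ and $\sL$ be
spanned by the modes of the generators of order $0$ and $1$ respectively.
Arbitrary constants may be subtracted from the even zero modes. The modes of
$A_{\le0}$ lie in $\cO$. Those of $A_{\le1}$ lie in $\cD$, because the usual
normal ordering differs from ours in finitely many terms. The commutator
formula supplies the brackets.

The derivations attached to these modes are their Poisson brackets in $\gr A$.
The Jacobi and Leibniz identities of $\gr A$ therefore show that we have a
first-order system. They also show that, for $B\in A_{\le1}$ and
$B'\in A_{\le0}$, the derivation $B(m)$ sends $B'(n)$ to the series given by
the commutator formula. In particular these derivations are compatible with
the inclusion $\cW\subset C$.
\end{exa}

\subsection{Verma modules}

For $u\in\tilde\fg$ put $u[n]=u(n)-\delta_{n,0}\kappa(\rho^\vee,u)$. Then
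\[
[u[m],u'[n]]=[u,u'][m+n]+m\delta_{m+n,0}\kappa(u,u').
\]
Fix $X\in f+\fb$. We use the first-order system of $C$ in which $\sM^C$ is
spanned by the $\bar a[n]-\delta_{n,0}(X,a)$ and the modes of
$\psi_{\bar\alpha},\psi^\alpha$, while $\sL^C$ is spanned by the $a[n]$ and the
modes of $\psi_\alpha,\psi^{\bar\alpha}$. We identify the even parts of
$\sM^C_n$ and $\sL_n^C$ with $\fg$. The constant term of $[a[n],\bar b[-n]]$ is
\begin{equation}\label{Omega}
\Omega_n(a,b)=((\ad X+n)a,b)=-\Omega_{-n}(b,a).
\end{equation}
The modes of $\bar e_\alpha-\chi(\bar e_\alpha)$ lie in $\sM^C$. Hence
$d\in\cD^C_0$ has zero symbol, and $A_d$ is defined. Put
\[
E_n=\{a\in\fb_-\mid(\ad X+n)a\in\fb\},
\]
and let $c_i(X)$ be the constant term of $M^i(0)\in\cO^C$.

\begin{lem}\label{tangent}
The complex $(\sM_n^C,A_d)$ has cohomology only in degree zero, where its
cocycles are $\fn\oplus E_n$ and its coboundaries are $\fn$. The linear parts
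of $M^1(n),\dots,M^\ell(n)$ form a basis of $E_n$. The symbol of $L^i(n)$
equals the linear part of $M^i(n)$.
\end{lem}

\begin{proof}
The complex is $\fn\to\fg\to\fn^*$. The first map is the inclusion, and the
second is $a\mapsto-\Omega_n(a,\cdot)|_\fn$. By (K1), $\ad X-n$ is injective on
$\fn$, so the second map is onto. Its kernel is $\fn\oplus E_n$. Hence
$\dim E_n=\ell$.

The linear part of $M^i(n)$ is a cocycle. By Proposition \ref{generators}(1) it
lies in $\fb_-$ and is congruent to $f_i$ modulo $\bigoplus_{j>-m_i}\fg_j$. So
these $\ell$ vectors form a basis of $E_n$. The last statement follows from
Proposition \ref{generators}(2) and the chain rule, since
$\sigma(\hat a(n))=a[n]$.
\end{proof}

From now on let $X=f+\mu$ with $\mu\in\fh$, and define $\fs$ by \eqref{s}. For
$a\in E_0$ we have $[X,a]\in\fb\cap\fn_-=0$. So $E_0=\fg^X=\fs_0$ by (K2).
Given $\lambda\in\fs_0^*$, define $\nu\in\fs_0^*$ by
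\begin{equation}\label{nu}
\nu(a)=\lambda(a)+k'(X,a)+2\rho_\fs(a),\qquad
2\rho_\fs(a)=\tr(\ad a|\fs_{>0}).
\end{equation}
Let $N(\mu,\lambda)$ be the $C$-module generated by a vector $v$ with the
relations
\[
\sM^C_{\ge0}v=0,\qquad\sL^C_{>0}v=0,\qquad a[0]v=\nu(a)v\quad(a\in\fg^X).
\]
It is the tensor product of an induced module and a ghost Fock space. Filter
it by the number of factors from $\sL^C$. The space $\sM_0^C$ lowers this
filtration, so $N(\mu,\lambda)$ is a module over the first-order system. By the
PBW theorem,
\begin{equation}\label{grN}
\gr N(\mu,\lambda)=S\big(\sM^C_{<0}\oplus\sL^C_{\le0}/\fg^X\big).
\end{equation}
On this space $g\in\cO^C$ acts as multiplication by $g$, and $D\in\cD^C$ acts
as multiplication by $\sum_ig_i\xi_i$. In both cases the variables absent from
\eqref{grN} are set to zero.

A \emph{highest weight vector} for $\cW$ is a common eigenvector of the
$M^i(0)$ and $L^i(0)$ which is killed by all positive modes. Its highest weight
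is the list of eigenvalues, a point of $\C^{2\ell}$.

\begin{pro}\label{verma}
The vector $v$ is a highest weight vector for $\cW$. The $\cW$-module
$V(\mu,\lambda)$ which it generates is the Verma module of its weight, and the
ordered monomials in the negative modes of the $M^i$ and $L^i$ give a basis of
it. Every highest weight is obtained from some pair $(\mu,\lambda)$. For fixed
$\mu$, the form $\lambda$ corresponds bijectively to the eigenvalues of the
$L^i(0)$.
\end{pro}

\begin{proof}
By Lemmas \ref{calculus}(3) and \ref{tangent},
\[
M^i(0)v=c_i(X)v,\qquad L^i(0)v=\big(\nu(\sigma L^i(0))+b_i(X)\big)v.
\]
Here $b_i(X)$ does not depend on $\lambda$, and the $\sigma L^i(0)$ form a basis
of $\fg^X$. This proves the first and the last statement.

Consider $c_i$ as a function on $f+\fb$. By Lemma \ref{tangent}, its
differential at any point $X'$ vanishes on $[\fn,X']$. So $c_i$ is invariant
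under $\exp(\ad\fn)$. By Proposition \ref{generators}(1), $c_i(X')-(X',f_i)$
depends only on the components of $X'$ of degree less than $m_i$. Hence
$(c_1,\dots,c_\ell)$ maps $f+\fb$ onto $\C^\ell$. By (K2) it maps $f+\fh$ onto
$\C^\ell$, so every highest weight occurs.

Filter any highest weight module by the number of modes of the $L^i$.
Reordering a word in the modes changes it by terms lower in this filtration.
So the ordered monomials in the negative modes span the module. On \eqref{grN},
the $M^i(-n)$ and $L^i(-n)$ with $n>0$ act as multiplication by even polynomials
without constant term. Their linear parts are linearly independent by Lemma
\ref{tangent}, so these polynomials are algebraically independent. The ordered
monomials therefore give a basis of $V(\mu,\lambda)$, and this module is
universal.
\end{proof}

\begin{lem}\label{nonexact}
We have $dv=0$ and $v\notin dN(\mu,\lambda)$.
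\end{lem}

\begin{proof}
Since $d$ is odd with zero symbol, $dv=0$ by Lemma \ref{calculus}(3). Hence $d$
preserves the filtration. On $\gr N(\mu,\lambda)_0=S(\sL^C_0/\fg^X)$ it acts as
the derivation extending $\xi\mapsto\sigma([d,\xi])$. This linear map is the
complex $\fn\to\fg/\fg^X\to\fn^*$, with the maps of Lemma \ref{tangent} up to
sign. It is acyclic because $E_0=\fg^X$. So the cohomology of its symmetric
algebra is $\C$, and the class of $v$ is nonzero.
\end{proof}

Consequently, if two operators differ by a commutator with $d$ and both have
$v$ as an eigenvector, their eigenvalues agree. We may thus compute the
conformal weight $h$ of $v$ from \eqref{omega}. In terms of the modes $u[n]$,
the currents contribute
$\nu(X)-\frac{k'}2(\mu,\mu)-\frac k2(\rho^\vee,\rho^\vee)$. Each of the two
ghost pairs of a root of height $j$ contributes $-j(j-1)/2$. The ghosts thus
give $2\rho(\rho^\vee)-h^\vee(\rho^\vee,\rho^\vee)$ in total. By \eqref{nu},
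\begin{equation}\label{h}
h=\lambda(X)-\sum_{n>0}n\dim\fs_n
+\frac{k'}2\big((\mu,\mu)-(\rho^\vee,\rho^\vee)\big)+2\rho(\rho^\vee).
\end{equation}

\section{Reduction of modules over first-order systems}

In this section we factor a Fock space out of every module over a first-order
system. We then compute the effect of normal ordering on the remaining factor.

\subsection{The reduction functor}

Consider a purely even first-order system with the pairing
\[
\sL_n\times\sM_{-n}\to\C,\qquad\langle\xi,x\rangle=\xi(x)(0).
\]
Let $\sS\subset\sL$ and $\sZ\subset\sM$ be its left and right kernels. We assume
that $\sS$ is finite-dimensional and that $\sS_0=\sL_0$. Choose a homogeneous
basis $\{y_a\}$ of a complement to $\sZ$, and homogeneous $\eta_a\in\sL$ with
$\langle\eta_a,y_b\rangle=\delta_{ab}$. No $y_a$ has degree zero.

The matrix $(\eta_a(y_b))$ is the identity modulo $\fm$. By \eqref{conv}, the
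geometric series gives it an inverse $(G_{ab})$. Put
\[
p_a=\sum_b\no{G_{ab}\eta_b},\qquad
\tilde s=s-\sum_a\no{s(y_a)p_a}\quad(s\in\sS),\qquad
\cV=\cO+\sum_{s\in\sS}\cO\tilde s .
\]
Then $p_a(y_b)=\delta_{ab}$ and $\tilde s(y_b)=0$. The change from
$\{\eta_a,s\}$ to $\{p_a,\tilde s\}$ is invertible modulo $\cO$. So every
$D\in\cD$ satisfies
\begin{equation}\label{split}
D-\sum_a\no{D(y_a)p_a}\in\cV.
\end{equation}
Hence $\cV$ is the set of all $D$ which kill every $y_a$. It follows that
\begin{equation}\label{vertical}
[p_a,p_b]\in\cV,\qquad[p_a,\cV]\subset\cV,\qquad[\cV,\cV]\subset\cV.
\end{equation}
We also record three immediate properties of $\tilde s$. Its symbol is $s$. If
$\deg s=0$, it acts on $N_0$ as $s$ does. Finally, since $s(y_a)$ and
$p_a(\sZ)$ lie in $\fm$,
\begin{equation}\label{Atilde}
A_{\tilde s}y_a=0,\qquad A_{\tilde s}|_\sZ=A_s|_\sZ.
\end{equation}

Let $y_\pm$ and $p_\pm$ stand for the $y_a$ and $p_a$ of positive or negative
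degree. Thus the $p_\mp$ are dual to the $y_\pm$. Multi-indices denote ordered
monomials. For a module $N$ with finite-dimensional components, put
\[
K(N)=\{w\in N\mid y_+w=0\},\qquad\Phi(N)=K(N)/y_-K(N).
\]
The space $K(N)$ is stable under $\cV$ and the $p_+$, and $\cV$ acts on
$\Phi(N)$. Clearly $\Phi(N)_0=N_0$.

\begin{theo}\label{reduction}
\begin{enumerate}
\item The functor $\Phi$ is exact, and
\[
\dim_qN=\dim_q\Phi(N)\prod_a\big(1-q^{|\deg y_a|}\big)^{-1}.
\]
\item The map $N'\mapsto\Phi(N')$ is an isomorphism from the lattice of graded
submodules of $N$ onto the lattice of graded $\cV$-submodules of $\Phi(N)$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Write $K=K(N)$. For $w\in K$ and $|\beta|\ge|\alpha|$ we have
\[
y_+^\beta p_-^\alpha w=(-1)^{|\alpha|}\alpha!\,\delta_{\alpha\beta}\,w.
\]
So each $p_-^\alpha$ is injective on $K$, and the sum of the $p_-^\alpha K$ is
direct. Suppose that $w\in N$ is killed by all monomials of length $r+1$ in the
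$y_+$. Then
\[
w-\sum_{|\alpha|=r}\frac{(-1)^r}{\alpha!}\,p_-^\alpha y_+^\alpha w
\]
is killed by all those of length $r$. Induction on $r$ gives
\begin{equation}\label{kash}
N=\bigoplus_\alpha p_-^\alpha K.
\end{equation}

Next consider the map
\[
\theta\colon K\to\bigoplus_\alpha\Phi(N),\qquad
w\mapsto(p_+^\alpha w+y_-K)_\alpha .
\]
Let $R$ be a graded complement to $y_-K$ in $K$. The spaces $y_-^\beta R$ span
$K$, by induction on the level. For $w\in R$ and $|\alpha|\le|\beta|$ we have
$p_+^\alpha y_-^\beta w\equiv\alpha!\,\delta_{\alpha\beta}w$ modulo $y_-K$. So
the composite $\bigoplus_\beta R\to K\to\bigoplus_\alpha\Phi(N)$ is triangular
in each level, with invertible diagonal blocks. Hence $\theta$ is bijective.
Together with \eqref{kash} this proves the formula for $\dim_qN$.

The functor $K$ is left exact, and so it is exact by counting dimensions. Then
$\Phi$ is right exact, and it is exact for the same reason.

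(2) If $\Phi(N')=\Phi(N'')$, then both equal $\Phi(N'+N'')$ by exactness. So
$N'=N'+N''=N''$ by (1).

Conversely, let $F\subset\Phi(N)$ be a graded $\cV$-submodule, and put
$E=\theta^{-1}(\bigoplus_\alpha F)$. By \eqref{vertical}, a word in $\cV$ and
the $p_+$ is a sum of terms $Up_+^\alpha$, where $U$ is a word in $\cV$. Thus
$E$ consists of the $w\in K$ whose images under all such words lie in $F$
modulo $y_-K$. So $E$ is stable under $\cV$ and the $p_+$.

Similarly, a word in $\cV$ and all the $p_a$ is a sum of terms
$p_-^\alpha Up_+^\beta$. Hence $N'=\bigoplus_\alpha p_-^\alpha E$ is stable
under $\cV$ and all the $p_a$. By \eqref{split} it is a submodule. We have
$K(N')=E$ by \eqref{kash}, and $E$ maps onto $F$ because $\theta$ is bijective.
Therefore $\Phi(N')=F$.
\end{proof}

If the system and $N$ carry an additional grading by weights, we can choose
the $y_a$ and $\eta_a$ to be weight vectors. Then (1) holds for the refined
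characters as well.

\begin{cor}\label{cyclic}
Let $N$ be generated by $N_0=\C v$. Each $\fm^r\Phi(N)$, $r\ge0$, is a
$\cV$-submodule of $\Phi(N)$. It is spanned by the vectors
$\tilde s^{\,\alpha}z^\beta v$ with $|\beta|\ge r$, where $s$ and $z$ run over
bases of $\sS_{<0}$ and $\sZ_{<0}$. If $N$ is irreducible as a graded module,
then so is $\Phi(N)$, and $\fm\Phi(N)=0$.
\end{cor}

\begin{proof}
By Theorem \ref{reduction}(2), $v$ generates $\Phi(N)$. Using \eqref{vertical}
and induction on the number of factors $\tilde s$, we get
$\Phi(N)=\sum_\alpha\tilde s^{\,\alpha}\cO v$. A monomial of $\cO$ kills
$v\in\Phi(N)$ unless all its variables lie in $\sZ_{<0}$. This proves the case
$r=0$. Since $\tilde s$ is isotropic, $[\tilde s,\fm^r]\subset\fm^r$, and the
assertions for all $r$ follow. In particular $\fm\Phi(N)$ is a proper
submodule. The last statement now follows from Theorem \ref{reduction}(2).
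\end{proof}

\subsection{The trace formula}

In this subsection the first-order system is arbitrary, and odd variables are
allowed. For $n>0$ and even isotropic elements $D\in\cD_n$ and $D'\in\cD_{-n}$,
put
\[
\tau(D,D')=\sum_{m=0}^{n-1}\str\big(A_DA_{D'}\,|\,\sM_m\big).
\]

\begin{lem}\label{anomaly}
Let $v\in N_0$ satisfy $\sM_0v=0$. Then the vector $[D,D']v+\tau(D,D')v$
depends only on $\sigma(D)$ and $\sigma(D')$.
\end{lem}

\begin{proof}
We have $[D,D']v=DD'v$. By bilinearity it is enough to show that
$DD'v=-\tau(D,D')v$ when one of the symbols vanishes. We use Lemma
\ref{calculus}(3) throughout, and write $g^{\rm lin}$ for the linear part of
$g\in\fm$.

Suppose that $D'=\sum_i\no{g_i\xi_i}+g$ with all $g_i\in\fm$. Then
$A_{D'}x=\sum_i\langle\xi_i,x\rangle g_i^{\rm lin}$, and
\[
D'v=\sum_{-n<\deg\xi_i\le0}(-1)^{|\xi_i|}\xi_ig_iv+gv.
\]
We have $Dgv=D(g)v=0$. For $i$ in the above range, $D(g_i)\in\fm$ has
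nonnegative degree and $[D,\xi_i]$ has positive degree. Both kill $v$, so
\[
D\xi_ig_iv=[D,\xi_i](g_i)\,v=-\langle\xi_i,A_Dg_i^{\rm lin}\rangle v.
\]
In the last step we used $D(\cO)\subset\fm$. Summing over $i$ with the signs
$(-1)^{|\xi_i|}$ gives $-\tau(D,D')v$.

Now suppose that $D=\sum_i\no{g_i\xi_i}+g$ with all $g_i\in\fm$. If $h\in\fm$
has degree at least $n$, then $hD'v=-D'(h)v=0$. Also $\xi_iD'v=0$ if
$\deg\xi_i>n$. So only the terms with $0<\deg\xi_i\le n$ contribute to $DD'v$.
For these terms $g_iv=0$, and hence
\[
g_i\xi_iD'v=g_i[\xi_i,D']v
=-(-1)^{|\xi_i|}\langle\xi_i,A_{D'}g_i^{\rm lin}\rangle v.
\]
Their sum is $-\sum_{m=-n}^{-1}\str(A_{D'}A_D|\sM_m)\,v$. This equals
$-\tau(D,D')v$ by cyclicity of the supertrace.
\end{proof}

Cyclicity also gives the following identity. If $A$ and $A'$ raise the degree
of a finite-dimensional graded space $Y$ by $n>0$ and $-n$, then
\begin{equation}\label{telescope}
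\sum_{m=0}^{n-1}\tr(AA'|Y_m)=\tr\big([A,A']\,|\,Y_{\ge0}\big).
\end{equation}

\section{The action of the monodromy algebra}

In this section we apply the reduction functor to $\cW$. Fix $\mu$. Let
$\sM^\cW$ be spanned by the $M^i(n)-\delta_{n,0}c_i(X)$ and $\sL^\cW$ by the
$L^i(n)$. Every subquotient of every $V(\mu,\lambda)$ is a module over this
first-order system.

By Lemma \ref{tangent} we identify both $\sM_n^\cW$ and $\sL_n^\cW$ with $E_n$.
The pairing $E_n\times E_{-n}\to\C$ is then the restriction of $\Omega_n$.

\begin{lem}\label{kernels}
The map $s\mapsto s_-$ is a bijection from $\fs_n$ onto each of $\sS_n$ and
$\sZ_n$.
\end{lem}

\begin{proof}
The orthogonal complement of $(\ad X+n)\fn$ in $\fg$ is $\fn\oplus E_{-n}$. For
$a\in E_n$, the vector $(\ad X+n)a$ is orthogonal to $\fn$. So $a\in\sS_n$ if
and only if $(\ad X+n)a\in(\ad X+n)\fn$, that is, if and only if
$a\in\fs_n+\fn$. Moreover $\fs_n\subset\fn\oplus E_n$, and $\fs_n\cap\fn=0$ by
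(K1). This proves the claim for $\sS_n$. By the skew symmetry in
\eqref{Omega}, $\sZ_n$ is the same subspace of $E_n$.
\end{proof}

Thus the assumptions of Section 3.1 hold. For $s\in\fs_n$ let $L_s\in\sS_n$ and
$z_s\in\sZ_n$ be the corresponding elements. In the system of $C$, the element
$L_s$ has symbol $s_-[n]$ and need not be isotropic. We correct it by putting
\[
D_s=L_s+[d,\psi_{s_+}(n)]\in\cD_n^C.
\]
This element commutes with $d$. Its symbol is $s[n]$, so it is isotropic by
\eqref{Omega}.

\begin{lem}\label{compare}
For $s,s'\in\fs$ we have $A_{L_s}z_{s'}=z_{[s,s']}$. For $s\in\fs_n$ and
$s'\in\fs_{-n}$ with $n>0$, we have
$\tau^\cW(L_s,L_{s'})=\tau^C(D_s,D_{s'})$.
\end{lem}

\begin{proof}
By Lemma \ref{tangent}, taking linear parts identifies $\sM^\cW_m$ with the
cohomology of $(\sM_m^C,A_d)$. The operator $A_{D_s}$ is a chain map. For
$x\in\sM^\cW$ we have $d(x)=0$, and hence
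\[
D_s(x)=L_s(x)+d\big(\psi_{s_+}(n)(x)\big).
\]
The linear part of the last term is a coboundary. So $A_{D_s}$ induces
$A_{L_s}$ on cohomology. The supertrace of a chain endomorphism of a
finite-dimensional complex equals its supertrace on cohomology. This proves
the second statement.

For $s'\in\fs_m$, the class $z_{s'}$ is represented by
$x=\overline{s'}[m]-\delta_{m,0}(X,s')$. By \eqref{Omega} we have
$\xi(x)\in\fm$ for all $\xi\in\sL^C$. So $A_{D_s}x$ depends only on the symbol
$s[n]$ of $D_s$. It is therefore the element $[s,s']$ of
$\fg\subset\sM^C_{m+n}$, which represents $z_{[s,s']}$.
\end{proof}

For $s\in\fs_0$, the proof of Proposition \ref{verma} gives
$L_sv=(\lambda(s)+b(s))v$ in $V(\mu,\lambda)$, where $b\in\fs_0^*$ does not
depend on $\lambda$. Extend $b$ by zero to the other $\fs_n$, and put
\[
\pi(s)=\widetilde{L_s}-b(s)\in\cV .
\]
Then $\pi(s)v=\lambda(s)v$ for $s\in\fs_0$. The next theorem is the reason for
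the shift in \eqref{nu}.

\begin{theo}\label{action}
For $s,s'\in\fs$ we have $[\pi(s),\pi(s')]\equiv\pi([s,s'])$ modulo $\fm\cV$.
Hence $\pi$ defines an action of $\fs$ on every subquotient of $\Phi(N)$ which
is killed by $\fm$.
\end{theo}

\begin{proof}
Let $s\in\fs_n$ and $s'\in\fs_m$. By \eqref{vertical} there are
$s''\in\fs_{m+n}$ and $c\in\C$ such that
\[
[\pi(s),\pi(s')]\equiv\pi(s'')+c\pmod{\fm\cV}.
\]
They do not depend on $\lambda$, and $c=0$ unless $m+n=0$. We have $A_D=0$ for
$D\in\fm\cV$. So \eqref{Atilde} and Lemma \ref{compare} give
$\ad s''=\ad[s,s']$ on $\fs$. If $m+n\neq0$, we apply this to $X\in\fs_0$ and
obtain $s''=[s,s']$.

Let $m=-n$. We claim that in $V(\mu,\lambda)$, for every $\lambda$,
\begin{equation}\label{goal}
[\pi(s),\pi(s')]v=\lambda([s,s'])v.
\end{equation}
The elements of $\fm\cV$ of degree zero kill $v$, by Corollary \ref{cyclic}. So
\eqref{goal} gives $\lambda(s'')+c=\lambda([s,s'])$ for all $\lambda$. This
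forces $s''=[s,s']$ and $c=0$, as required.

The claim is clear for $n=0$, so let $n>0$. The operator $A_{s[n]}$ acts as
$\ad s$ on the currents and as zero on the ghosts. Hence
$\tau^C(s[n],s'[-n])=2h^\vee n(s,s')$. Lemma \ref{anomaly} for $C$ now gives
\begin{equation}\label{step1}
[D_s,D_{s'}]v+\tau^C(D_s,D_{s'})v=\big(\nu([s,s'])+k'n(s,s')\big)v.
\end{equation}
In particular, $v$ is an eigenvector of $[D_s,D_{s'}]$. It is also an
eigenvector of $[L_s,L_{s'}]$, since $V(\mu,\lambda)_0=\C v$. These two
operators differ by a commutator with $d$, so the eigenvalues agree by Lemma
\ref{nonexact}. By Lemma \ref{compare}, and then by Lemma \ref{anomaly} for
$\cW$, the left side of \eqref{step1} equals
\[
[L_s,L_{s'}]v+\tau^\cW(L_s,L_{s'})v
=[\pi(s),\pi(s')]v+\tau^\cW(\pi(s),\pi(s'))v.
\]
By \eqref{Atilde}, Lemma \ref{compare} and \eqref{telescope}, we have
$\tau^\cW(\pi(s),\pi(s'))=2\rho_\fs([s,s'])$. Finally
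$n(s,s')=-([X,s],s')=-(X,[s,s'])$. Thus $[\pi(s),\pi(s')]$ acts on $v$ by
\[
\nu([s,s'])-k'(X,[s,s'])-2\rho_\fs([s,s']),
\]
which is $\lambda([s,s'])$ by \eqref{nu}.
\end{proof}

\begin{theo}\label{main1}
For all $k$, $\mu$ and $\lambda$ we have
$\Phi(L(\mu,\lambda))\cong L_\fs(\lambda)$, and
\[
\Char L(\mu,\lambda)=q^h\,\dim_qL_\fs(\lambda)
\prod_{n\ge1}(1-q^n)^{2\dim\fs_n-2\ell}.
\]
Moreover, $V(\mu,\lambda)$ has a quotient $\overline V$ with
$\Phi(\overline V)\cong M_\fs(\lambda)$, and the submodule lattices of
$\overline V$ and $M_\fs(\lambda)$ are isomorphic.
\end{theo}

\begin{proof}
All submodules here are graded, since the level is given by the conformal
vector on one side and by $H\in\fs_0$ on the other. By Corollary \ref{cyclic}
and Theorem \ref{action}, $\Phi(L(\mu,\lambda))$ is an irreducible
$\fs$-module of highest weight $\lambda$. Since $\ad X$ is skew,
$\dim\fs_n=\dim\fs_{-n}$. So exactly $2\ell-2\dim\fs_n$ of the $y_a$ have degree
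$\pm n$, and the formula follows from Theorem \ref{reduction}(1).

Let $V=V(\mu,\lambda)$. The same count and Proposition \ref{verma} give
\[
\dim_q\Phi(V)=\prod_{n\ge1}(1-q^n)^{-2\dim\fs_n}.
\]
Hence the spanning vectors $\tilde s^{\,\alpha}z^\beta v$ of Corollary
\ref{cyclic} form a basis of $\Phi(V)$. In particular
$\Phi(V)/\fm\Phi(V)\cong M_\fs(\lambda)$. Now apply Theorem \ref{reduction}(2).
\end{proof}

\section{Irreducible characters and composition factors of Verma modules}

It remains to pass from $\fs$ to the reductive Lie algebra $\fr$. This step is
needed only for singular $\mu$.

\subsection{Character formulas}

Let $\fa$ be the Lie algebra of a linear algebraic group. Let $\ft$ and $\fu$
be the Lie algebras of a maximal torus and of the unipotent radical. Suppose
that $\fa=\bigoplus_{n\in\Z}\fa_n$, where $\ad H=-n$ on $\fa_n$ for some
$H\in\ft$, and that $\fa_0$ is abelian. Then $\fa_0=\ft\oplus\fu_0$. The
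monodromy algebra $\fs$ satisfies these assumptions. For $\lambda\in\fa_0^*$,
define $\lambda_u$, $\fc$, $\fr$ and $\lambda^\circ$ as in the introduction,
with $\fa$ in place of $\fs$. Note that $\fa_0\subset\fc$. For a highest weight
module, let $\ch'$ denote the $\ft$-character divided by its highest term.

\begin{pro}\label{finite}
We have
$\ch'L_\fa(\lambda)=\ch S\big((\fa/\fc)_{<0}\big)\cdot\ch'L_\fr(\lambda^\circ)$.
\end{pro}

\begin{proof}
We use induction on $\dim\fa$. Put $L=L_\fa(\lambda)$, with highest weight
vector $v$. All ideals of $\fa$ are graded.

{\bf Case 1}: $\lambda_u(I)=0$ for a nonzero ideal $I\subset\fu$ of $\fa$. The
submodule $IL=U(\fa_{<0})Iv$ does not contain $v$, so it is zero. Since $I$ lies
in the unipotent radical of $\fc$, we may pass to $\fa/I$.

{\bf Case 2}: $\lambda_u([\fa,I])\ne0$ for an abelian ideal $I\subset\fu$ of
$\fa$. Take $\sL=\fa$ and $\sM=\{b-\lambda_u(b)\mid b\in I\}$, with the brackets
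of $\fa$. This is a first-order system. The module $L$ is a module over it,
because $\sM_0$ lowers the PBW filtration. The pairing is $\lambda_u([a,b])$. So
$\sS$ is the stabilizer $\fa'$ of $\lambda_u|_I$, which is a proper algebraic
subalgebra containing $\fa_0$ and $I$. Also $\sZ\cong I\cap\fc$. Put
$Y=I/(I\cap\fc)$. Then $\fa/\fa'\cong Y^*$ and $Y_0=0$.

By Corollary \ref{cyclic}, $\Phi(L)$ is irreducible and killed by $\fm$. By
Lemma \ref{calculus}(2), on this space
\[
[\tilde a,\tilde a']=\widetilde{[a,a']}+c(a,a')\qquad(a,a'\in\fa'),
\]
where the scalar $c(a,a')$ vanishes unless the degrees are opposite. It
vanishes on $\fa_0\times\fa_0$, as we see by acting on $v$. For
$\deg a=-\deg a'>0$, Lemma \ref{anomaly}, \eqref{Atilde} and \eqref{telescope}
give
\[
c(a,a')=\tau(a,a')-\tau(\tilde a,\tilde a')=2\rho_Y([a,a']).
\]
Adding $2\rho_Y(a)$ to $\tilde a$ for $a\in\fa_0$, we obtain a representation
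of $\fa'$. So $\Phi(L)\cong L_{\fa'}(\lambda+2\rho_Y)$, and Theorem
\ref{reduction}(1) gives
\[
\ch'L=\ch S\big((Y\oplus Y^*)_{<0}\big)\cdot\ch'L_{\fa'}(\lambda+2\rho_Y).
\]
As $\rho_Y$ vanishes on $\fu_0$, the shift does not change $\lambda_u$.

The form $\lambda_u([\cdot,\cdot])$ on $\fa$ has radical $\fc$, and $\fa'$ is
the orthogonal complement of the isotropic subspace $I$. So the stabilizer of
$\lambda_u|_{\fa'}$ in $\fa'$ is $\fc'=\fc+I$. Its reductive quotient is again
$\fr$. As $\ft$-modules,
\[
\fa/\fc\cong\fa'/\fc'\oplus Y\oplus Y^*,\qquad\text{and}\qquad
2\rho_Y-\rho_{Y\oplus Y^*}=\tfrac12\tr_Y .
\]
The trace $\tr_Y$ is a character of $\fc$ which descends to $\fr$, so it does
not affect $\ch'L_\fr$. The induction hypothesis for $\fa'$ now gives the
result.

{\bf Case 3}: neither of the above holds. Let $I\subset\fu$ be an abelian ideal
of $\fa$. The ideal $[\fa,I]$ is killed by $\lambda_u$, so it is zero. Then
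$I\cap\ker\lambda_u$ is an ideal, and it is zero too. Thus $I$ is central of
dimension at most one.

If $\fu=0$, there is nothing to prove. Otherwise the center of $\fu$ is a line
$\C z$, central in $\fa$, with $\lambda(z)\ne0$. The nilpotency class of $\fu$
is at most two, since otherwise the second last nonzero term of its lower
central series would be an abelian ideal of dimension at least two. Choose a
reductive Levi subalgebra $\fr'\supset\ft$ and an $\fr'$-stable complement $Y$
to $\C z$ in $\fu$. The bracket makes $Y$ symplectic, and $Y_0=0$ because
$\fa_0$ is abelian. It follows that $\fc=\fr'\oplus\C z$, so $\fr\cong\fr'$ and
$\fa/\fc\cong Y$.

The oscillator representation identifies $U(\fa)/(z-\lambda(z))$ with the tensor
product of the Weyl algebra of $Y$ and $U(\fr)$. The Fock module $S(Y_{<0})$ has
highest weight $-\rho_Y$. Therefore
$L\cong S(Y_{<0})\otimes L_\fr(\lambda|_\ft+\rho_Y)$, as required.
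\end{proof}

\begin{theo}\label{main2}
Formula \eqref{KL} holds for every simple $\fg$, every $k\in\C$ and every pair
$(\mu,\lambda)$.
\end{theo}

\begin{proof}
The Kazhdan--Lusztig theorem \cite{KL,BB,BK}, in its form for arbitrary weights
(see \cite{So} and \cite[Chapters 7, 8, 13]{Hu}), states that
\[
\ch L_\fr(\Lambda-\rho_\fr)=\sum_{x\le w}(-1)^{l(w)-l(x)}P_{x,w}(1)\,
\ch M_\fr(x\Lambda^--\rho_\fr).
\]
Here length, Bruhat order and polynomials are those of $W_\Lambda$. Insert this
in Proposition \ref{finite} with $\fa=\fs$. The specialization
$e^\gamma\mapsto q^{\gamma(H)}$ sends $\ch'$ to $\dim_q$. Since $\fs/\fc$ is
symplectic, $\dim(\fs/\fc)_n=\dim(\fs/\fc)_{-n}$. The formula now follows from
Theorem \ref{main1}.
\end{proof}

\begin{cor}\label{simple}
\begin{enumerate}
\item The module $V(\mu,\lambda)$ is reducible if and only if $\alpha(\mu)$ is a
nonzero integer for some root $\alpha$.
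\item The vertex algebra $\mathrm{BMS}_k(\fg)$ is simple for every $k\in\C$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The nonzero eigenvalues of $\ad X$ are the nonzero numbers $\alpha(\mu)$. So
the condition says that $\fs\ne\fs_0$. If $\fs=\fs_0$, Theorem \ref{main1} gives
$\Char L(\mu,\lambda)=\Char V(\mu,\lambda)$. Otherwise $\overline V$ is a proper
nonzero quotient of $V(\mu,\lambda)$.

(2) For $\mu=-\rho^\vee$, the modes $\bar a(0)$ with $a\in\fb_-$ have zero
constant term. So all $c_i(X)$ vanish, and $\cW$ is a quotient of some
$V(-\rho^\vee,\lambda)$. Here $\dim\fs_n$ is the number of exponents
$m_i\ge n$, for $n>0$. By Theorem \ref{main1}, coefficientwise,
\[
\dim_qL(-\rho^\vee,\lambda)\ge\prod_{i=1}^\ell\prod_{n>m_i}(1-q^n)^{-2}
=\dim_q\cW.
\]
Hence $\cW$ is an irreducible module over itself.
\end{proof}

For comparison with the literature, note that the commuting partner of $\omega$
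is the sum of $\frac12\sum_i\bar a^i\bar a_i+\partial\overline{\rho^\vee}$ and
ghost terms. In the usual notation this gives $c_M=-12(\rho^\vee,\rho^\vee)$ and
$h_M=\frac12\big((\mu,\mu)-(\rho^\vee,\rho^\vee)\big)$. Put
$\varphi(q)=\prod_{n\ge1}(1-q^n)$.

\begin{exa}\label{sl2}
Let $\fg=\mathfrak{sl}_2$, so that $c_L=26-6k'$. Let $\mu=-p\rho^\vee$ for a
positive integer $p$. Then $2h_M+\frac{p^2-1}{12}c_M=0$ and
$\fs=\mathfrak{sl}_2$. If $\lambda$ takes the value $r-1$ on the positive
coroot of $\fs$, then \eqref{h} becomes
\[
h=-\frac{p^2-1}{24}c_L+\frac{(13p+1)(p-1)}{12}+\frac{(1-r)p}2.
\]
This is the weight $h'_{p,r}$ of \cite{JLPZ}. The irreducible character is
$q^h(1-q^p)(1-q^{rp})\varphi(q)^{-2}$ if $r$ is a positive integer, and
$q^h(1-q^p)\varphi(q)^{-2}$ otherwise.
\end{exa}

\begin{exa}
Let $\fg=\mathfrak{sl}_3$, so that $c_L=100-24k'$.

(1) For $\mu=-\rho^\vee/2$ we have $h_M=c_M/32$ and $\fs\cong\mathfrak{gl}_2$.
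The module $M_\fs(\lambda)$ has a singular vector of level one exactly when
$\lambda(X)=0$. By \eqref{h} this means $h=(c_L-4)/32$, in agreement with the
level-one condition found by direct computation in \cite{R2}.

(2) Suppose that two eigenvalues of $\mu$ coincide and differ from the third by
$\pm n$, where $n$ is a positive integer. Then $\fs$ is the semidirect product
of a line and a three-dimensional Heisenberg algebra. The irreducible
character is $q^h(1-q^n)^2\varphi(q)^{-4}$ if $\lambda(X-H)=0$, and
$q^h(1-q^n)\varphi(q)^{-4}$ otherwise.
\end{exa}

\subsection{Composition factors}

Reducible Verma modules have infinite length. Their multiplicities are defined,
as usual, by filtrations which are composition series up to a given level.

\begin{theo}\label{main3}
Every irreducible subquotient of $V(\mu,\lambda)$ is isomorphic to some
$L(\mu,\lambda')$ with $\lambda'_u=\lambda_u$, and the multiplicities are given
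by \eqref{mult}.
\end{theo}

\begin{proof}
Put $V=V(\mu,\lambda)$. The filtration $\fm^r\Phi(V)$ is finite in each level.
By Theorem \ref{action}, its associated graded space $G$ is an $\fs$-module. The
basis found in the proof of Theorem \ref{main1}, together with Lemma
\ref{compare}, gives an isomorphism of $\fs_0$-modules
\[
G\cong U(\fs_{<0})\otimes S(\fs_{<0})\otimes\C_\lambda .
\]
Since $\fu_0$ acts nilpotently on $\fs$, every irreducible subquotient of $G$ is
some $L_\fs(\lambda')$ with $\lambda'_u=\lambda_u$.

By Theorem \ref{reduction}, the functor $\Phi$ matches the irreducible
subquotients of $V$ with those of $G$. Let $L$ correspond to $L_\fs(\lambda')$.
The lowest level of $L$ is a line. On it $M^i(0)$ acts by $c_i(X)$, and $L_s$
acts by $\lambda'(s)+b(s)$ for $s\in\fs_0$. Hence $L\cong L(\mu,\lambda')$. We
conclude that
\[
e^{\lambda|_\ft}\ch S(\fs_{<0}\oplus\fs_{<0})
=\sum_{\lambda'}[V:L(\mu,\lambda')]\,\ch L_\fs(\lambda').
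\]
All the weights $\lambda'$ have the same $\fc$ and $\fr$. Apply Proposition
\ref{finite} and cancel the common factor
$e^{-\rho_{\fs/\fc}}\ch S((\fs/\fc)_{<0})$. This gives
\[
\ch S(\fs_{<0}\oplus\fv_{<0})\cdot\ch M_\fr(\lambda^\circ)
=\sum_{\lambda'}[V:L(\mu,\lambda')]\,\ch L_\fr(\lambda'^\circ).
\]
The expansion in irreducible characters of $\fr$ is unique, so \eqref{mult}
follows.
\end{proof}

\begin{rem}
In Example \ref{sl2}, let $r$ be a positive integer. Formula \eqref{mult} gives
one factor of weight $h'_{p,r-2i}$ for each $i\ge0$, and one further factor of
weight $h'_{p,2i-r}$ for each $i$ with $0\le2i<r$. These are the factors of the
composition series for $W(2,2)$ in \cite{JLPZ}. The first family comes from the
singular vectors found there, and the second from the subsingular vectors.
\end{rem}

\end{document}
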